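\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Microscopic convexity for Lipschitz operators]{A Microscopic Convexity Principle for Lipschitz Operators and Viscosity Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The {\it constant rank theorem}, or microscopic convexity principle, goes back to Caffarelli-Friedman \cite{CF} and Yau \cite{SWYY}, and in all dimensions to Korevaar-Lewis \cite{KL}. It says that the Hessian of a convex solution of a suitable elliptic equation has the same rank at all points, and it is the usual way to pass from convexity to strict convexity. Following work of Guan-Ma \cite{GM} and Caffarelli-Guan-Ma \cite{CGM}, Bian-Guan \cite{BG1} proved it for the general equation
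\begin{equation}\label{eq}
F(\nabla^2u,\nabla u,u,x)=0\quad\text{in a domain }\Omega\subset\R^n,
\end{equation}
where $F=F(r,p,z,x)$ and $u$ are of class $C^{2,1}$ and
\begin{equation}\label{cond-f}
F(A^{-1},p,z,x)\ \text{is locally convex in $(A,z,x)$ for each $p$.}
\end{equation}
Here $A$ ranges over the cone $\Sy^n_+$ of positive definite matrices in the space $\Sy^n$ of symmetric matrices. When $F(0,\nabla u,u,x)\ne0$, they showed in \cite{BG2} that \eqref{cond-f} can be relaxed to the condition that
\begin{equation}\label{cond-c}
\Gamma(p)=\{(A,z,x):F(A^{-1},p,z,x)\le0\}\ \text{is locally convex for each $p$.}
\end{equation}
For $F\in C^2$ and $u\in C^3$, Sz\'ekelyhidi-Weinkove gave a new proof under \eqref{cond-f} in \cite{SW1}, and a weak Harnack inequality for the eigenvalues in \cite{SW2}. Further proofs and extensions are due to Bhattacharya-Shankar \cite{BS}, Bryan-Ivaki-Scheuer \cite{BIS} and Ogden-Yuan \cite{OY}. The last two papers use viscosity inequalities for the eigenvalues of a classical solution.

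All these arguments differentiate the equation twice, so they do not apply to Bellman or Pucci operators. Condition \eqref{cond-c}, however, involves no derivatives. In this paper we prove the constant rank theorem for operators which are only Lipschitz continuous, and for weak solutions. Continuity of the Hessian is part of the conclusion. The Lipschitz condition cannot be replaced by a H\"older condition with any exponent less than one.

We assume that
\begin{equation}\label{cond-l}
F\ \text{is locally Lipschitz on }\overline{\Sy^n_+}\times\R^n\times\R\times\Omega\ \text{and nondecreasing in }r.
\end{equation}
Let $u\in C^{1,1}_{\rm loc}(\Omega)$ be (locally) convex and satisfy \eqref{eq} almost everywhere. We call $x$ {\it regular} if $\nabla u$ is differentiable at $x$ and \eqref{eq} holds there. Let $\mathcal J$ be the closure, in the domain of $F$, of the set of jets $(\nabla^2u,\nabla u,u,x)$ at regular points. Ellipticity is required only near $\mathcal J$. Each point of $\mathcal J$ should have a neighborhood in which, for some $\lambda>0$,
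\begin{equation}\label{cond-e}
F(r+N,p,z,x)\ge F(r,p,z,x)+\lambda|N|\quad\text{for }N\ge0.
\end{equation}
For $F\in C^1$ and $u\in C^2$ this is the usual condition $(\partial F/\partial r_{ij})>0$ along $u$. Finally, to deal with rank zero, we assume that
\begin{equation}\label{cond-0}
\begin{gathered}
\text{either } F(0,\nabla u(x),u(x),x)\ne0\text{ for all }x\in\Omega,\\
\text{or } F(0,p,z,x)\text{ is locally convex in $(z,x)$ for each $p$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $u\in C^{1,1}_{\rm loc}(\Omega)$ be a convex function which solves \eqref{eq} almost everywhere, and assume \eqref{cond-c}--\eqref{cond-0}. Then:
\begin{enumerate}
\item each point of $\Omega$ has a neighborhood in which $u\in C^{2,\alpha}$ for some $\alpha>0$;
\item the rank of $\nabla^2u$ is constant in $\Omega$;
\item for each $x\in\Omega$, $\nabla u$ is constant on the component of $(x+\ker\nabla^2u(x))\cap\Omega$ which contains $x$.
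\end{enumerate}
\end{theorem}

Condition \eqref{cond-f} implies \eqref{cond-c}, \eqref{cond-0} and the monotonicity in \eqref{cond-l} (Remark \ref{rem-f}). Thus Theorem \ref{main} contains the constant rank statement of \cite[Theorem 1.1]{BG1}. It also contains that of \cite{BG2} for operators nondecreasing in $r$. For uniformly elliptic equations no regularity of $u$ is needed.

\begin{theorem}\label{visc}
Let $F$ be locally Lipschitz on $\Sy^n\times\R^n\times\R\times\Omega$ and uniformly elliptic, with ellipticity constants locally uniform in $(p,z,x)$. Assume \eqref{cond-c}. Then every convex viscosity solution of \eqref{eq} for which \eqref{cond-0} holds satisfies (1)--(3).
\end{theorem}

In \eqref{cond-0}, $\nabla u(x)$ makes sense because such a solution is $C^{1,1}$, as the proof shows. Conclusion (1) does not follow directly from the Evans-Krylov theorem. The operator need not be convex or concave, and the Legendre transform, which makes the equation convex, is singular where $\nabla^2u$ degenerates. Some structure is needed for (1): adding a large multiple of $|x|^2$ to the example of Nadirashvili-Vl\u adu\c t \cite{NV} gives a convex solution of a uniformly elliptic equation which is not $C^2$. For regularity of convex viscosity solutions of particular smooth equations, see \cite{CSY,Mo}.

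The next result extends the quasilinear constant rank theorem conjectured in \cite{KL} and proved in \cite{BG1}.

\begin{corollary}\label{cor1}
Let $a_\beta(p)\in\Sy^n_+$ be a family of matrices which are bounded, Lipschitz and positive definite, uniformly in $\beta$ and locally uniformly in $p$. Let $f>0$ be locally Lipschitz, with $1/f(x,z,p)$ locally convex in $(x,z)$. Then (1)--(3) hold for every convex viscosity solution of
\[
\sup_\beta\sum_{i,j}a^{ij}_\beta(\nabla u)u_{ij}=f(x,u,\nabla u).
\]
\end{corollary}

\begin{corollary}\label{cor2}
In Theorem \ref{main} or Theorem \ref{visc}, suppose that some set $\{u\le t\}$ is a nonempty compact subset of $\Omega$. Then $\nabla^2u>0$ everywhere in $\Omega$.
\end{corollary}

The macroscopic theory of convexity starts from Korevaar's concavity maximum principle \cite{Ko}. Alvarez-Lasry-Lions \cite{ALL} introduced condition \eqref{cond-f} and used it to obtain convex viscosity solutions. Theorem \ref{visc} is a microscopic principle for this class of solutions. We take two things from that theory: the function $\sum\theta_iu(x_i)-u(\sum\theta_ix_i)$, and the role of the harmonic mean of Hessians. The weak Harnack inequality was applied to constant rank problems in \cite{SW1,SW2}. The main new tools here are a matrix inequality which retains ellipticity at each of the points $x_i$, and a doubling estimate for second differences.

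Our results are qualitative. The constants depend on the solution, and we do not prove an a priori $C^{2,\alpha}$ estimate or an analogue of the inequality in \cite{SW2}. We do not treat parabolic equations.

The paper is organized as follows. Section 2 contains the matrix inequality. In section 3 we show that one flat piece in the graph of $u$ generates a Lipschitz foliation by flat pieces. Section 4 contains the doubling estimate. In section 5 we use it to show that $u$ is uniformly convex across the leaves, and we prove the two theorems. The last section contains the corollaries and examples concerning the hypotheses.

\section{An auxiliary inequality}

For $X\in\Sy^n$ we write $|X|$ for the operator norm, $X=X^+-X^-$ for the decomposition into positive and negative parts, and $X(\xi)=\xi^TX\xi$. Note that $|X^+|$ is nondecreasing and $|X^-|$ is nonincreasing in $X$. The {\it harmonic mean} of $R_i\in\Sy^n_+$ with weights $\theta_i>0$, $\sum\theta_i=1$, is $H=(\sum\theta_iR_i^{-1})^{-1}$. It satisfies
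\begin{equation}\label{hm}
H(\xi)=\min\Big\{\sum\theta_iR_i(\xi_i):\ \sum\theta_i\xi_i=\xi\Big\},
\end{equation}
with the minimum attained at $\xi_i=R_i^{-1}H\xi$.

Let $F$ and $u$ be as in Theorem \ref{main}. By monotonicity, $F(0,\nabla u,u,x)\le0$ in $\Omega$. Until the proof of Theorem \ref{main} in section 5, we work near a point where this inequality is strict, and we take that point as the origin. Choose a ball $B=B_{r_0}(0)$ with $\overline B\subset\Omega$ such that $F(0,p,z,x)<0$ on $\nabla u(\overline B)\times u(\overline B)\times\overline B$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $F$, $u$ and $B$. At regular points of $B$ we have
\begin{equation}\label{size}
c\le|\nabla^2u|\le C.
\end{equation}

Let $p\in\nabla u(\overline B)$ and $\eps>0$. Consider the part of $\Gamma(p)$ where $A\ge\eps I$, $z\in u(\overline B)$ and $x\in\overline B$. It is closed and locally convex. It is also connected, since it is stable under increasing $A$ and contains $\{tI\}\times u(\overline B)\times\overline B$ for large $t$. By Tietze's theorem \cite{Va}, a closed, connected, locally convex subset of a Euclidean space is convex. Hence, for $z_i\in u(\overline B)$ and $x_i\in\overline B$,
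\begin{equation}\label{conv}
F(R_i,p,z_i,x_i)\le0\ \text{ for all }i\quad\Longrightarrow\quad F\Big(H,p,\sum\theta_iz_i,\sum\theta_ix_i\Big)\le0.
\end{equation}

Now let $1\le m\le n$ and $\theta_i\ge\frac1{2(n+1)}$ with $\sum_{i=0}^m\theta_i=1$. Suppose that $x_0,\dots,x_m\in B$ and $x=\sum\theta_ix_i$ are all regular. Denote the gradients and Hessians of $u$ at these points by $p_i,W_i$ and $p,W$, and set
\[
\gamma=\sum\theta_iu(x_i)-u(x)+\sum|p_i-p|.
\]
The following proposition replaces the twice differentiated equation.

\begin{proposition}\label{key}
Let $R_0,\dots,R_m\in\Sy^n_+$ be arbitrary, with harmonic mean $H$. Put $X=H-W$ and $X_i=W_i-R_i$. Then
\begin{equation}\label{keyineq}
|X^+|+\sum|X_i^+|\le C\Big(|X^-|+\sum|X_i^-|+\gamma\Big).
\end{equation}
\end{proposition}

\begin{corollary}\label{keycor}
Let $\delta>0$, $\delta\ge\gamma$ and $V_i=W_i+\delta I$. Suppose that the harmonic mean $H$ of the $V_i$ satisfies $H\ge W$. Then
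\[
H\le W+C\delta I,\qquad V_i\le CH,\qquad |V_i^{-1}H|\le C.
\]
\end{corollary}

We first put the ellipticity condition in a convenient form. This lemma does not depend on the choice of $B$.

\begin{lemma}\label{ell}
Let $\mathcal K$ be a compact subset of the domain of $F$. There is a constant $C$ such that, for $(W,p,z,x)\in\mathcal J\cap\mathcal K$, $(R,p',z',x')\in\mathcal K$ and $Y=R-W$,
\begin{equation}\label{ellpm}
|Y^\pm|\le C\big(|Y^\mp|+F(R,p',z',x')^\pm+|p'-p|+|z'-z|+|x'-x|\big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Suppose that the inequality with the upper signs fails along a sequence with $C\to\infty$, and pass to a convergent subsequence. In the limit, $(p',z',x')=(p,z,x)$, $R\ge W$ and $F(R,p,z,x)\le0=F(W,p,z,x)$. By \eqref{cond-e} and monotonicity this forces $R=W$ in the limit. So the sequence eventually lies close to one point of $\mathcal J$, with $Y\to0$. Compare $F$ at $W$, $W+Y^+$ and $R$, using \eqref{cond-e} and a Lipschitz constant $L$ for $F$. This gives
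\[
F(R,p',z',x')\ge\lambda|Y^+|-L\big(|Y^-|+|p'-p|+|z'-z|+|x'-x|\big),
\]
a contradiction. For the lower signs the argument is the same, with
\[
F(R,p,z,x)\le F(W+Y^+,p,z,x)-\lambda|Y^-|\le L|Y^+|-\lambda|Y^-|.\qquad\qed
\]

\medskip
\noindent{\bf Proof of Proposition \ref{key}.} Let $\eps$ be any number larger than the bracket in \eqref{keyineq}. We have $X_i\le W_i$ and $H\le\sum\theta_iR_i$, so the left side of \eqref{keyineq} is at most $C(1+\eps)$. We may therefore assume that $\eps$ is small. Then $R_i\le CI$, and $|H|\ge c$ by \eqref{size}.

Suppose that $|\tau|\le\frac12$ and $F((1+\tau)R_i,p,u(x_i),x_i)>0$. By Lemma \ref{ell}, the matrix $Y=(1+\tau)R_i-W_i$ satisfies $|Y^-|\le C(|Y^+|+\eps)$. If $\tau\ge0$, we write $Y=-X_i+\tau R_i$. If $\tau<0$, we use $Y\le\eps I+\tau W_i$ and \eqref{size}. We find, with a constant $C_1\ge\sup_B|\nabla^2u|$,
\begin{equation}\label{two}
|X_i^+|\le C_1(\eps+\tau)\ \text{ if }\tau\ge0,\qquad |\tau|\le C_1\eps\ \text{ if }\tau<0.
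\end{equation}
Put $\tau_i=|X_i^+|/(2C_1)\le\frac12$. The value $\tau=-2C_1\eps$ violates \eqref{two}. So does $\tau=\tau_i$ if $\tau_i>\eps$. With $C_2=2C_1+1$, monotonicity gives in all cases
\[
F\big((1-C_2\eps)(1+\tau_i)R_i,\ p,\ u(x_i),\ x_i\big)\le0.
\]
Let $H'$ be the harmonic mean of the matrices $(1+\tau_i)R_i$. By \eqref{conv} and Lemma \ref{ell}, the matrix $Y=(1-C_2\eps)H'-W$ satisfies $|Y^+|\le C(|Y^-|+\eps)$.

Since $R_i\le CI$, we have $H'^{-1}\le H^{-1}-aI$ with $a=c\sum\tau_i$. Hence $H'\ge H+aH^2$, and
\[
Y\ge X^++aH^2-C\eps I.
\]
Thus $|Y^-|\le C\eps$, and then $|X^+|+a|H|^2\le C\eps$. As $|H|\ge c$, this is \eqref{keyineq}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{keycor}.} The first inequality is \eqref{keyineq} with $R_i=V_i$. Next fix $i$ and a unit vector $e$. Put $\beta=1/V_i(e)$ and replace $V_i$ alone by
\[
R_i=(V_i^{-1}+\beta e\otimes e)^{-1}=V_i-\tfrac\beta2V_ie\otimes V_ie.
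\]
The new harmonic mean is $(H^{-1}+\theta_i\beta e\otimes e)^{-1}\ge H-\beta He\otimes He$. So \eqref{keyineq} gives $\beta|V_ie|^2\le C(\beta|He|^2+\delta)$. Since $1/\beta\le|V_ie|$ and $H\ge\delta I$, we obtain
\[
|V_ie|\le C(|He|+\delta)\le C|He|.
\]
As $e$ is arbitrary, $|H^{-1}V_i|=|V_iH^{-1}|\le C$. In particular the eigenvalues of $H^{-1}V_i$ are bounded, that is, $V_i\le CH$. Moreover, all singular values of $V_i^{-1}H$ are at least $1/C$. Their product is at most $\theta_i^{-n}$, because $H\le V_i/\theta_i$. Hence all of them are bounded. \qed

\section{A strong maximum principle}

We call a simplex in $B$ {\it flat} if $u$ is affine on it. Let $m\ge0$ be the largest dimension of a flat simplex. By \eqref{size}, $m<n$. For $x\in B$, define the contact set
\[
\mathcal C(x)=\{y\in B:\ u(y)=u(x)+\nabla u(x)\cdot(y-x)\}.
\]
It is convex, its dimension is at most $m$, and $\nabla u$ is constant on it.

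\begin{theorem}\label{fol}
There are $r_1>0$ and a Lipschitz field $E(x)$, $x\in B_{r_1}(0)$, of $m$-dimensional subspaces of $\R^n$ such that
\begin{equation}\label{leaf}
(x+E(x))\cap B_{r_1}(x)\subset\mathcal C(x)\subset x+E(x).
\end{equation}
\end{theorem}

There is nothing to prove if $m=0$, so let $m\ge1$. Let $Z$ be the set of affinely independent $\mathbf x=(x_0,\dots,x_m)\in B^{m+1}$ which span a flat simplex. As in Bony's work on the propagation of maxima \cite{Bo2}, we study the exterior normals of $Z$. We shall use the following form of the maximum principle (\cite{Bo1}, \cite[Lemma A.3]{CIL}).

\begin{lemma}\label{bony}
Let a $C^{1,1}$ function $f$ have a local minimum at an interior point, and let $\eps>0$. Then every neighborhood of that point contains a set of positive measure on which $\nabla^2f\ge-\eps I$.
\end{lemma}

\begin{lemma}\label{normal}
Let $g$ be smooth near $\mathbf x^*\in Z$, and suppose that $g|_Z$ has a local maximum at $\mathbf x^*$. Put $\nu_i=\nabla_{x_i}g(\mathbf x^*)$. Then:
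\begin{enumerate}
\item[(a)] each $\nu_i$ is orthogonal to the plane of the simplex $\mathbf x^*$;
\item[(b)] there are matrices $M_i$ with $|M_i|\le C_0$, $\frac1{m+1}\sum M_i=I$ and $\sum M_i^T\nu_i=0$.
\end{enumerate}
The constant $C_0$ does not depend on $g$ or $\mathbf x^*$.
\end{lemma}

\noindent{\bf Proof.} In this proof $C$ may depend on $g$ and $\mathbf x^*$, but not on the parameters $a$ and $\eps$ below. Let $\theta$ range over weights with $\sum\theta_i=1$ near $\theta^*=(\frac1{m+1},\dots,\frac1{m+1})$. Set
\[
\phi=\sum\theta_iu(x_i)-u\Big(\sum\theta_ix_i\Big),\qquad
f=g(\mathbf x)-g(\mathbf x^*)-|\mathbf x-\mathbf x^*|^2-|\theta-\theta^*|^2.
\]
On a small compact neighborhood of $(\mathbf x^*,\theta^*)$ we have $\phi\ge0$, with equality exactly when $\mathbf x\in Z$. The only point there with $\phi=0$ and $f\ge0$ is $(\mathbf x^*,\theta^*)$.

Fix $a\ge1$, and minimize $\phi-\eps e^{af}$ over this neighborhood. The minimum is at most $-\eps$, so at a minimum point $f\ge0$ and $\phi\le\eps e^{af}$. The minimum points therefore tend to $(\mathbf x^*,\theta^*)$ as $\eps\to0$, and they are interior for small $\eps$. By Lemma \ref{bony} there is a point, as close as we wish to a minimum point, at which all $x_i$ and $x=\sum\theta_ix_i$ are regular and
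\begin{equation}\label{hopf}
\phi+|\nabla\phi|\le C\delta,\qquad \nabla^2\phi\ge a\delta\,\nabla f\otimes\nabla f-C\delta I,
\end{equation}
where $\delta=\eps ae^{af}$. We work at this point, with the notation of section 2.

Since $\nabla_{x_i}\phi=\theta_i(p_i-p)$, we have $\gamma\le C\delta$. Let $E$ be the span of the vectors $x_i-x_0$. The second derivative of $\phi$ in a direction $\dot\theta$ is $-W(\sum\dot\theta_ix_i)$. So \eqref{hopf} gives
\begin{equation}\label{small}
W(e)\le C\delta|e|^2\quad\text{for }e\in E.
\end{equation}
Put $f_i=\nabla_{x_i}f$ and $V_i=W_i+C'\delta I$, with $C'$ large and independent of $a,\eps$. The second derivatives in $\mathbf x$ give
\begin{equation}\label{form}
\sum\theta_iV_i(\xi_i)\ge W\Big(\sum\theta_i\xi_i\Big)+a\delta\Big(\sum f_i\cdot\xi_i\Big)^2\quad\text{for all }\xi_i\in\R^n.
\end{equation}
Let $H$ be the harmonic mean of the $V_i$, and let $M_i=V_i^{-1}H$, so that $\sum\theta_iM_i=I$. Taking $\xi_i=M_i\xi$ in \eqref{form}, we get $H\ge W+a\delta\,v\otimes v$, where $v=\sum M_i^Tf_i$. Corollary \ref{keycor} now applies, with $C'\delta$ in place of $\delta$. It gives $|M_i|\le C_0$ and $a|v|^2\le C$.

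Next take $\xi_i=e\in E$ for one index $i$, and $\xi_j=0$ for the others. By Corollary \ref{keycor} and \eqref{small},
\[
a\delta(f_i\cdot e)^2\le V_i(e)\le CH(e)\le C\delta|e|^2.
\]
Let $\eps\to0$ and then $a\to\infty$, along subsequences on which the $M_i$ converge. Since $f_i\to\nu_i$, we obtain (a) and (b). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{fol}.} Let $\omega_0,\dots,\omega_m$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^m$. We use the linear coordinates $(x,P)$ defined by $x_i=x+P\omega_i$, where $P$ is an $n\times m$ matrix. We write $\|\cdot\|$ for the Euclidean norm on matrices. The variation $\dot x_i=M_i\xi$ has $\dot x=\xi$ and $\|\dot P\|\le C_1|\xi|$. So Lemma \ref{normal} shows that, at a local maximum of $g|_Z$,
\begin{equation}\label{normal2}
P^T\nabla_Pg=0,\qquad|\nabla_xg|\le C_1\|\nabla_Pg\|.
\end{equation}

The set $U=\{(x,G)\in B\times\Sy^m_+:|G|^{1/2}<r_0-|x|\}$ is open and connected. Let $U'$ be the set of points of $U$ of the form $(x,P^TP)$ with $(x,P)\in Z$. It is closed in $U$. It is nonempty, because a flat simplex contains small regular ones.

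Suppose that $U'\ne U$. Then some $(x',G')\in U\setminus U'$ has a nearest point in $U'$. The function
\[
g=-|x-x'|^2-\|P^TP-G'\|^2
\]
therefore has a local maximum on $Z$. There $\nabla_Pg=-4P(P^TP-G')$, so the first relation in \eqref{normal2} gives $P^TP=G'$. The second then gives $x=x'$. This contradiction shows that $U'=U$.

Thus each $x\in B_{r_0/2}(0)$ is the center of a flat regular simplex of circumradius $r_0/4$. This simplex lies in $\mathcal C(x)$ and contains an $m$-dimensional ball of radius $r_1=r_0/(4n)$ about $x$. Since $\dim\mathcal C(x)\le m$, we obtain \eqref{leaf}. Moreover, $E(x)$ is the range of $P$ for every $(x,P)\in Z$.

Finally, let $x',x''\in B_{r_1}(0)$, with $d=|x'-x''|>0$ small compared with $r_0$. Take $(x',P')\in Z$ with $P'^TP'=(r_0/4)^2I$, and minimize
\[
f=2C_1|x-x''|+\big(d^2+\|P-P'\|^2\big)^{1/2}
\]
over $Z$. We have $f(x',P')=(2C_1+1)d$, and the corresponding sublevel set is a compact family of nondegenerate simplices in $B$. So the minimum is attained. If $x\ne x''$ at the minimum, then $g=-f$ violates \eqref{normal2}. Hence $(x'',P)\in Z$ for some $P$ with $\|P-P'\|\le(2C_1+1)d$. This proves that $E$ is Lipschitz. \qed

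\section{A doubling estimate}

Theorem \ref{fol} gives strict convexity across the leaves, but no lower bound for the Hessian. To obtain one, we compare second differences at successive scales. Set
\[
\Psi(x,h)=u(x+h)+u(x-h)-2u(x),\qquad T_k(x,h)=2k\cdot h-\Psi(x,h).
\]
If $u$ is a quadratic polynomial with Hessian $W>0$, then $\max T_k=W^{-1}(k)$, and so $\max T_{2k}=4\max T_k$. The next proposition shows that the factor $4$ persists for solutions, with an error independent of how degenerate the Hessian is.

\begin{proposition}\label{doub}
There are positive constants $K,C,\rho_0$ with the following property. Let $x_0\in B_{r_0/2}(0)$, $0<\rho\le\rho_0$, $|h_0|\le\rho$, $k\in\R^n$ and $\eta>0$, and put
\[
D=\{(x,h):|x-x_0|\le K\rho,\ |h|\le K\rho\},\qquad S=T_k(x_0,h_0).
\]
If $S\ge0$, $|k|\rho^2\le\eta$ and $T_k\le S+\eta$ on $D$, then $\max_DT_{2k}\ge4S-C\eta$.
\end{proposition}

We recall two facts about the Pucci operator $\mathcal M^-(Y)=\tr Y^+-\Lambda\tr Y^-$, $\Lambda\ge1$. Part (a) follows from the weak Harnack inequality \cite[Theorem 4.8]{CC}. Part (b) follows from the one-sided form \cite[Proposition 3.1]{ASS} of Lin's $W^{2,\eps}$ estimate, applied to $v-\beta|y|^2/(2n)$.

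\begin{lemma}\label{meas}
Let $v\ge0$ be continuous in $B_4$, with $\mathcal M^-(\nabla^2v)\le\beta$ in the viscosity sense, where $\beta>0$.
\begin{enumerate}
\item[(a)] If $\min_{\overline B_1}v\le2$, then $v\le K_0$ outside a subset of $B_1$ of measure $|B_1|/10$. Here $K_0=K_0(n,\Lambda,\beta)\ge2$.
\item[(b)] If $v\le K_1$, then outside a subset of $B_1$ of measure $|B_1|/10$, $v$ is touched from below by a paraboloid whose gradient at the contact point is at most $C(n,\Lambda,\beta,K_1)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Proposition \ref{doub}.} Let $K_1\ge2$ be a constant to be chosen, and put $K'=\sqrt{K_1}+1$ and $K=2K'+4$. We take $\rho_0$ small in terms of $K_1$. With $\delta=\eta/\rho^2\ge|k|$, define
\[
\Phi(x,h)=S+\eta-T_k(x,h)+\delta|h|^2.
\]
Then $\Phi\ge\delta|h|^2$ on $D$, and $\Phi(x_0,h_0)\le2\eta$. For $j=-1,0,1$ and $|y-x_0|\le4\rho$, let
\[
N_j(y)=\min_{|h|\le K'\rho}\Phi(y+jh,h).
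\]
Thus $y$ is the midpoint of the segment $[x-h,x+h]$ when $j=0$, and one of its endpoints when $j=\pm1$. Each $N_j$ is continuous and nonnegative, and $N_j(x_0-jh_0)\le2\eta$.

\medskip
{\bf Step 1. The $N_j$ are supersolutions.} Let a smooth function $\varphi$ touch $N_j$ from below at a point $y$ where $N_j(y)<K_1\eta$. Let $h$ be a minimizer, and put $x=y+jh$. Then $|h|\le\sqrt{K_1}\rho<K'\rho$, so $\Phi(x,h)-\varphi(x-jh)$ has an interior local minimum at $(x,h)$. With $p_\pm=\nabla u(x\pm h)$ and $p=\nabla u(x)$, the first order conditions are
\[
p_++p_--2p=\nabla\varphi,\qquad p_+-p_--2k+2\delta h=-j\nabla\varphi.
\]
They give
\begin{equation}\label{grad}
|p_\pm-p\mp k|\le|\nabla\varphi(y)|+\delta|h|.
\end{equation}
Also $\Psi(x,h)\le2|k||h|+K_1\eta$, since $S\ge0$. For small $\rho_0$ we have $|h|\le1$ and $K_1\rho^2\le1$. So the quantity $\gamma$ of section 2, for the points $x\pm h$ with weights $\frac12$, is less than $2|\nabla\varphi(y)|+7\delta$.

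Put $Y=\nabla^2\varphi(y)$. By Lemma \ref{bony} we may pass to a nearby triple of regular points, with Hessians $W_\pm$ and $W$, at which this bound for $\gamma$ persists and the matrices $V_\pm=W_\pm+2\delta I$ satisfy
\begin{equation}\label{sec}
V_+(\xi_+)+V_-(\xi_-)\ge2W(\xi)+Y(\xi-j\zeta)+\tfrac\delta2\big(|\xi_+|^2+|\xi_-|^2\big)
\end{equation}
for all $\xi_\pm=\xi\pm\zeta$. Here we used $2\delta|\zeta|^2\le\delta(|\xi_+|^2+|\xi_-|^2)$.

If $j=0$, take $R_\pm=V_\pm$. By \eqref{hm}, their harmonic mean is at least $W+Y/2$. If $j=1$, take $R_+=V_+$ and $R_-=V_--Y$. The matrix $R_-$ is positive definite, as one sees by putting $\xi_+=0$ in \eqref{sec}, and the harmonic mean is at least $W$. The case $j=-1$ is symmetric. In each case Proposition \ref{key} gives
\[
|Y^+|\le C\big(|Y^-|+\delta+|\nabla\varphi(y)|\big).
\]
Hence $v_j(y)=N_j(x_0+\rho y)/\eta$ satisfies, in the viscosity sense,
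\begin{equation}\label{pucci}
\mathcal M^-(\nabla^2v_j)\le C_1(1+\rho|\nabla v_j|)\quad\text{in }B_4\cap\{v_j<K_1\}.
\end{equation}
The constants $\Lambda$ and $C_1$ do not depend on $K_1$.

\medskip
{\bf Step 2. A common good point.} Take $\beta=2C_1$ in Lemma \ref{meas}, and fix $K_1=4K_0$. Let $\chi(t)=t-t^2/(4K_1)$, so that $\frac12\le\chi'\le1$ on $[0,K_1]$. Put $\hat v_j=\chi(\min\{v_j,K_1\})$. Where $v_j<K_1$, \eqref{pucci} gives, in the viscosity sense,
\[
\mathcal M^-(\nabla^2\hat v_j)\le C_1(1+\rho|\nabla v_j|)-\frac{|\nabla v_j|^2}{2K_1}\le\beta
\]
if $\rho_0$ is small. At the remaining points $\hat v_j$ attains its maximum, so $\mathcal M^-(\nabla^2\hat v_j)\le\beta$ holds there as well.

Apply Lemma \ref{meas}(a) to all three functions $\hat v_j$, and Lemma \ref{meas}(b) to $\hat v_{\pm1}$. The five exceptional sets cover at most half of $B_1$. We obtain a point $y\in B_\rho(x_0)$ at which $N_j(y)\le2K_0\eta$ for all $j$, and at which $N_1$ and $N_{-1}$ are touched from below by smooth functions with gradients at most $C\eta/\rho$.

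\medskip
{\bf Step 3. Joining the segments.} Translate $y$ to $0$ and subtract the tangent plane of $u$ there. This does not affect $\Psi$ or $T_k$. Now $u\ge0$, $u(0)=0$ and $\nabla u(0)=0$. Let $a$, $b$, $e$ be minimizers for $N_1$, $N_{-1}$, $N_0$ at this point. They have length at most $K'\rho$, and each of the numbers
\begin{align*}
T_k(a,a)&=2k\cdot a-u(2a)+2u(a),\\
T_k(-b,b)&=2k\cdot b-u(-2b)+2u(-b),\\
T_k(0,e)&=2k\cdot e-u(e)-u(-e)
\end{align*}
is at least $S-C\eta$. By \eqref{grad},
\[
|\nabla u(a)-k|+|\nabla u(-b)+k|\le C\eta/\rho.
\]
Convexity of $u$ therefore gives
\[
k\cdot a-u(a)\ge k\cdot e-u(e)-C\eta,\qquad k\cdot b-u(-b)\ge k\cdot e-u(-e)-C\eta.
\]
The segment $[-2b,2a]$ corresponds to the point $(a-b,a+b)\in D$. Since $u(a-b)\ge0$,
\begin{align*}
T_{2k}(a-b,a+b)&\ge T_k(a,a)+T_k(-b,b)+2\big(k\cdot a-u(a)\big)+2\big(k\cdot b-u(-b)\big)\\
&\ge T_k(a,a)+T_k(-b,b)+2T_k(0,e)-C\eta\ \ge\ 4S-C\eta.\qquad\qed
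\end{align*}

\section{Constant rank and regularity}

Let $l=n-m$. Choose coordinates $x=(y,s)\in\R^l\times\R^m$ with $E(0)=\{0\}\times\R^m$. After decreasing $r_1$, we have
\[
E(x)=\{(\Theta(x)\sigma,\sigma):\sigma\in\R^m\}\quad\text{for }x\in B_{r_1}(0),
\]
where $\Theta$ is Lipschitz and $|\Theta|\le1$. We call vectors in $\R^l\times\{0\}$ {\it horizontal}. By \eqref{leaf}, $\Psi(x,h)>0$ if $h\ne0$ is horizontal.

\begin{proposition}\label{unif}
There are $r_2,c>0$ such that $\Psi(x,h)\ge c|h|^2$ whenever $|x|,|h|\le r_2$ and $h$ is horizontal.
\end{proposition}

\begin{proposition}\label{reg}
Near the origin, $u\in C^{2,\alpha}$ for some $\alpha>0$, and $\ker\nabla^2u(x)=E(x)$.
\end{proposition}

The following lemma makes a segment horizontal by sliding its endpoints along their leaves.

\begin{lemma}\label{slide}
Let $x\pm h\in B_{r_1}(0)$, where $h=(h',h'')$ and $|h|<r_1/2$. Set
\[
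e_\pm=(\Theta(x\pm h)h'',h''),\qquad \tilde x=x-\tfrac12(e_+-e_-),\qquad\tilde h=h-\tfrac12(e_++e_-).
\]
Then $\tilde h$ is horizontal, $|\tilde x-x|+|\tilde h|\le5|h|$, and $\Psi(\tilde x,\tilde h)\le(1+C|h|)\Psi(x,h)$.
\end{lemma}

\noindent{\bf Proof.} Only the last assertion needs proof. Subtract from $u$ its tangent plane at $x$, so that $u\ge0$ and $\Psi(x,h)=u(x+h)+u(x-h)$. On the ball of radius $r_1$ in the leaf through $x\pm h$, the function $u$ is affine and nonnegative. Its slope there is therefore at most $u(x\pm h)/r_1$. Since $\tilde x\pm\tilde h=x\pm h\mp e_\pm$, we get $u(\tilde x\pm\tilde h)\le(1+2|h|/r_1)u(x\pm h)$. Add these two inequalities and use $u(\tilde x)\ge0$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{unif}.} Choose $r_2$ with $r_2+(2r_2)^{1/3}\le r_1/4$. Let $|x_1|\le r_2$, and let $h_1$ be horizontal with $0<|h_1|\le r_2$. We must bound $\mu=\Psi(x_1,h_1)/|h_1|^2>0$ from below. All constants below are independent of $x_1$ and $h_1$.

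For horizontal $h$ and $\kappa>0$, put
\[
\psi(x,h,\kappa)=2|h|-\Psi(x,h)/\kappa.
\]
Call $(x,h,\kappa)$ {\it admissible} if $h$ is horizontal, $|h|\le r_2$, $\kappa\ge\mu|h_1|$, $\psi\ge|h_1|$, and
\begin{equation}\label{adm}
|x-x_1|\le\psi^{1/3},\qquad\kappa\le\mu\,\psi\exp(\psi^{1/3}).
\end{equation}
Admissible triples have $\psi\le2r_2$ and $|x|\le r_1/4$. They form a compact set, which contains $(x_1,h_1,\mu|h_1|)$. Let $(x_0,h_0,\kappa)$ maximize $\psi$ on this set, with value $\psi_0$.

\medskip
\noindent{\bf Claim:} $\psi_0\ge\psi_*$ for a constant $\psi_*>0$.

\medskip
Assume the Claim. Then $\psi_*/2\le|h_0|\le r_2$, so $\Psi(x_0,h_0)\ge c$ by compactness. On the other hand, $\Psi(x_0,h_0)\le2\kappa|h_0|\le C\mu$ by \eqref{adm}. Hence $\mu\ge c$, which is the proposition.

\medskip
\noindent{\it Proof of the Claim.} We suppose that $\psi_0$ is small, and find an admissible triple with a larger value of $\psi$.

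We have $\psi(x_0,h_0,2\kappa)=|h_0|+\psi_0/2$. If $|h_0|\ge2\psi_0$, this exceeds $2\psi_0$, and $(x_0,h_0,2\kappa)$ is such a triple. So we may assume $|h_0|\le\rho:=2\psi_0$. Write $\kappa h_0/|h_0|=(k',0)$, and set
\[
k=(k',-\Theta(x_0)^Tk'),\qquad\eta=\kappa\rho^{3/2}.
\]
Then $|k|\le2\kappa$, $|k|\rho^2\le\eta$, and $S=T_k(x_0,h_0)=\kappa\psi_0$. Let $D$ be as in Proposition \ref{doub}.

Let $(x,h)\in D$ and $t\in\{1,2\}$, and suppose that $T_{tk}(x,h)\ge0$. Then $\Psi(x,h)\le C\kappa\rho$. In the notation of Lemma \ref{slide},
\[
|k\cdot e_\pm|=|k'\cdot(\Theta(x\pm h)-\Theta(x_0))h''|\le C\kappa\rho^2,
\]
so $k\cdot h\le\kappa|\tilde h|+C\kappa\rho^2$. By that lemma,
\begin{equation}\label{trans}
\tilde\psi:=\psi(\tilde x,\tilde h,t\kappa)\ge\frac{T_{tk}(x,h)}{t\kappa}-C\rho^2,\qquad|\tilde x-x_0|+|\tilde h|\le C\psi_0.
\end{equation}
In particular $|\tilde h|\le r_2$. There are two cases.

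{\bf Case 1.} $T_k>S+\eta$ at some point of $D$. We use \eqref{trans} at that point, with $t=1$. It gives $\tilde\psi\ge\psi_0+\psi_0^{3/2}$, and hence
\[
\tilde\psi^{1/3}\ge\psi_0^{1/3}+\tfrac14\psi_0^{5/6}\ge|x_0-x_1|+|\tilde x-x_0|.
\]
So $(\tilde x,\tilde h,\kappa)$ is admissible.

{\bf Case 2.} $T_k\le S+\eta$ on $D$. By Proposition \ref{doub}, $T_{2k}\ge4S-C\eta>0$ at some point of $D$. We use \eqref{trans} there, with $t=2$, and get $\tilde\psi\ge2\psi_0(1-C\psi_0^{1/2})$. Hence $\tilde\psi^{1/3}\ge\frac98\psi_0^{1/3}\ge|\tilde x-x_1|$, and
\[
\mu\tilde\psi\exp(\tilde\psi^{1/3})\ge2\mu\psi_0\exp(\psi_0^{1/3})\,(1-C\psi_0^{1/2})\big(1+\tfrac18\psi_0^{1/3}\big)\ge2\kappa.
\]
So $(\tilde x,\tilde h,2\kappa)$ is admissible.

In both cases $\tilde\psi>\psi_0$, which contradicts the choice of $\psi_0$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{reg}.} We use a partial Legendre transform; compare \cite{GP}. By Proposition \ref{unif}, $cI\le\nabla_y^2u\le CI$ at regular points near $0$. So $\Xi(y,s)=(\nabla_yu(y,s),s)$ is a bi-Lipschitz map between neighborhoods of $0$ and $\Xi(0)$. On a small product of balls $Q\times Q'$ centered at $\Xi(0)$, define
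\[
w(q,s)=q\cdot y-u(y,s),\qquad(y,s)=\Xi^{-1}(q,s).
\]
Then $\nabla_qw=y$ and $\nabla_sw=-\nabla_su$, so $w\in C^{1,1}$. Since $\nabla u$ is constant on leaves, $\Xi^{-1}(q,\cdot)$ parametrizes a leaf, and $\nabla_sw$ is independent of $s$. Thus
\begin{equation}\label{aff}
w(q,s)=w_0(q)+s\cdot w_1(q).
\end{equation}
At a regular point, $\nabla^2u$ annihilates $E(x)$. Therefore
\begin{equation}\label{hess}
\nabla^2u=\Pi^TA^{-1}\Pi,\qquad\text{where } \Pi=(I,-\Theta(x)),\quad A=\nabla_q^2w,\quad cI\le A\le CI.
\end{equation}

For almost every $s\in Q'$, the set $\mathcal R$ of $q\in Q$ for which $\Xi^{-1}(q,s)$ is regular has full measure. Fix such an $s$. We regard $A$, $\Pi$ and $J=(\nabla u,u,x)$ as functions of $q$. The last two are Lipschitz. We claim that, for $q,q_1,\dots,q_N\in\mathcal R$ and weights $\theta_j>0$ with sum $1$,
\begin{equation}\label{dual}
|X^-|\le C\Big(|X^+|+\sum\theta_jd_j\Big),\qquad X=\sum\theta_jA(q_j)-A(q),\quad d_j=|q_j-q|.
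\end{equation}

To see this, let $R_j=\Pi(q)^TA(q_j)^{-1}\Pi(q)$. It differs from the Hessian of $u$ at $\Xi^{-1}(q_j,s)$ by at most $Cd_j$. As in the case $\tau<0$ of \eqref{two}, Lemma \ref{ell} and \eqref{size} give
\[
F\big((1-C(d_j+\delta))(R_j+\delta I),\ J(q)\big)\le0
\]
for small $\delta>0$. We take $Q$ so small that $Cd_j\le\frac14$. Apply \eqref{conv} and let $\delta\to0$. All the $R_j$ have the same kernel, so the harmonic means converge to $\Pi(q)^T\hat A^{-1}\Pi(q)$, where
\[
\hat A=\sum\theta_j(1-Cd_j)^{-1}A(q_j).
\]
By Lemma \ref{ell}, the matrix $Y=\Pi(q)^T(\hat A^{-1}-A(q)^{-1})\Pi(q)$ satisfies $|Y^+|\le C|Y^-|$. The matrices $\hat A$ and $A(q)$ lie in a fixed compact subset of $\Sy^l_+$, and the singular values of $\Pi$ lie in $[1,2]$. Hence $|Y^\pm|$ is comparable to $|(\hat A-A(q))^\mp|$. This proves \eqref{dual}.

We now build a convex operator for $w(\cdot,s)$; a similar reduction for convex level sets is made in \cite{CY}. Let $\mathcal M^+(X)=\Lambda\tr X^+-\tr X^-$. For $N\in\Sy^l$ and $q\in Q$, define
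\[
\tilde F(N,q)=\inf\Big\{\mathcal M^+\Big(\sum\theta_jA(q_j)-N\Big)+\Lambda\sum\theta_j|q_j-q|\Big\},
\]
where the infimum is over all finite families $q_j\in\mathcal R$ and weights $\theta_j$. For large $\Lambda$, \eqref{dual} gives $\tilde F(A(q),q)=0$ on $\mathcal R$. The function $\tilde F$ is convex in $N$, because $\mathcal M^+$ is convex and families may be merged. Also
\[
\tilde F(N,q)\le\tilde F(N',q')+\mathcal M^+(N'-N)+\Lambda|q-q'|.
\]
So $-\tilde F$ is finite, concave, uniformly elliptic, and Lipschitz in $q$ uniformly in $N$. By Lemma \ref{bony}, $w(\cdot,s)$ is a viscosity solution of $-\tilde F(\nabla^2w,q)=0$. Solutions of such equations are locally $C^{2,\alpha}$, by the Evans-Krylov theorem and Caffarelli's Schauder estimate \cite[Theorems 6.6 and 8.1]{CC}.

Using $m+1$ affinely independent values of $s$ in \eqref{aff}, we find that $w_0$ and $w_1$ are locally $C^{2,\alpha}$. Then $\Xi^{-1}=(\nabla_qw,s)$ is $C^{1,\alpha}$ and bi-Lipschitz, so $\Xi$ is $C^{1,\alpha}$. Hence $\nabla u=(q,-w_1(q))$ is $C^{1,\alpha}$ in $x$. By continuity \eqref{hess} holds everywhere near $0$, and so $\ker\nabla^2u=E$. \qed

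\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $\Omega_0$ be the relatively closed subset of $\Omega$ on which $F(0,\nabla u,u,x)=0$.

Suppose first that $\Omega_0$ is empty. Then Proposition \ref{reg} applies at every point. It gives (1), and it shows that the rank is locally constant, which gives (2). For (3), consider the points of the given component at which $\nabla u$ and $\ker\nabla^2u$ are the same as at $x$. They form a closed subset of the component by (1) and (2), and an open subset by \eqref{leaf}.

Now let $x_0\in\Omega_0$, so that the second alternative in \eqref{cond-0} holds. Let $\ell$ be the tangent plane of $u$ at $x_0$, and set
\[
f(x)=F(0,\nabla u(x_0),\ell(x),x),\qquad\omega(t)=\sup_{B_t(x_0)}|\nabla u-\nabla u(x_0)|.
\]
For small $t$, $f$ is convex on $B_t(x_0)$, $f(x_0)=0$, and $|f-F(0,\nabla u,u,x)|\le C\omega(t)$ there. Thus $f\le C\omega(t)$. By convexity, $f(x)\ge-f(2x_0-x)\ge-C\omega(t)$. Lemma \ref{ell} with $R=0$ now gives
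\[
|\nabla^2u|\le C|F(0,\nabla u,u,x)|\le C\omega(t)\quad\text{a.e. in }B_t(x_0).
\]
So $\omega(t)\le Ct\,\omega(t)$, and $u$ is affine near $x_0$. It follows that $\Omega_0$ is open. Hence $\Omega_0=\Omega$ and $u$ is affine, so (1)--(3) hold. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{visc}.} A convex function is locally Lipschitz. So, locally, $u$ satisfies $\mathcal M^-(\nabla^2u)\le C$ and $\mathcal M^+(\nabla^2u)\ge-C$ in the viscosity sense, for suitable Pucci operators. If $\ell$ is a supporting plane at $x$, then $u-\ell$ is nonnegative and vanishes at $x$. The Harnack inequality \cite[Theorem 4.3]{CC} gives $0\le u-\ell\le Ct^2$ on $B_t(x)$ for small $t$, locally uniformly in $x$. Hence $u\in C^{1,1}_{\rm loc}$. The equation holds at each point of twice differentiability, and Theorem \ref{main} applies. \qed

\section{Applications and discussions}

\begin{remark}\label{rem-f}
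Let $F$ be continuous and satisfy \eqref{cond-f}. Then \eqref{cond-c} is clear. For $A\in\Sy^n_+$ and $N\ge0$, the function $t\mapsto F((A+tN)^{-1},p,z,x)$ is convex and bounded on $[0,\infty)$, hence nonincreasing. So $F$ is nondecreasing in $r$ on $\overline{\Sy^n_+}$. Finally, $F(0,p,z,x)=\lim_{t\to\infty}F(t^{-1}I,p,z,x)$ is locally convex in $(z,x)$.
\end{remark}

\noindent{\bf Proof of Corollary \ref{cor1}.} Take $F=\sup_\beta\tr(a_\beta(p)r)-f$, so that $F(0,p,z,x)<0$. For $a\in\Sy^n_+$, the Cauchy-Schwarz inequality gives
\[
1/\tr(aA^{-1})=\min\{\tr(P^TAP):\ \tr(P^Ta^{1/2})=1\},
\]
which is concave in $A$. Hence $\Gamma(p)=\{1/f\le\inf_\beta1/\tr(a_\beta(p)A^{-1})\}$ is locally convex, and Theorem \ref{visc} applies. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.} Let $x$ be a minimum point of $u$. By (3), $u$ is constant on the component of $(x+\ker\nabla^2u(x))\cap\Omega$ through $x$. This component is closed in $\Omega$ and lies in $\{u\le t\}$, so it is compact. It is also open in an affine subspace, so it is a point. Thus $\nabla^2u(x)>0$, and we conclude by (2). \qed

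\begin{remark}
Let $v>0$ solve the Pucci eigenvalue problem $\mathcal M^-(\nabla^2v)+\mu v=0$ in a bounded domain, with $v=0$ on the boundary. Then $u=-\log v$ solves $\mathcal M^+(\nabla^2u-\nabla u\otimes\nabla u)=\mu$. This operator is convex and nondecreasing in $r$, so it satisfies \eqref{cond-f}. By Corollary \ref{cor2}, if $v$ is log-concave, then $\nabla^2\log v<0$ everywhere. For log-concavity of such eigenfunctions, see Crasta-Fragal\`a \cite{CrF}.
\end{remark}

We now turn to the hypotheses. For smooth $F$, Bian-Guan need inverse convexity only on singular matrices (\cite[Theorem 3.2 and section 4]{BG1}). Part (b) below shows that this refinement is false for Lipschitz operators.

\begin{proposition}\label{sharp}
In each of the following situations there is a uniformly elliptic equation with a convex $C^{2,1}$ solution whose Hessian does not have constant rank.
\begin{enumerate}
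\item[(a)] $F$ satisfies \eqref{cond-f} and $F(0,p,z,x)<0$, is linear in $r$ up to a function of $p$, and is $C^\alpha$ in $p$, for any given $\alpha<1$.
\item[(b)] $F=F(r,x)$ is Lipschitz, and $F(r,x)=\tr r-1$ for all singular $r\ge0$.
\item[(c)] All hypotheses of Theorem \ref{main} hold except \eqref{cond-0}.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} (a) For odd $k\ge3$, the function $u=x_1^{k+1}/(k+1)+x_2^2/2$ solves $\Delta u=1+k|u_1|^{1-1/k}$. Take $k$ large.

(b) In $\R^2$, let $g=(x_1^2-x_2^2)|x|$ and $u=x_2^2/2+g$. The matrix $\nabla^2g$ is Lipschitz and homogeneous of degree one. We have
\[
g_{11}=2|x|+\frac{4x_1^2}{|x|}+\frac{(x_1^2-x_2^2)x_2^2}{|x|^3}\ge|x|,
\]
and by symmetry $g_{22}\le-|x|$. Write $\lambda_1\le\lambda_2$ for eigenvalues. Near $0$,
\[
a(x):=\lambda_1(\nabla^2u)=g_{11}+O(|x|^2),\qquad b(x):=1-\lambda_2(\nabla^2u)=-g_{22}+O(|x|^2).
\]
So in a small disc $a$ and $b$ are Lipschitz and comparable to $|x|$, say $ca\le b\le Ca$. In particular $u$ is convex there, and $\nabla^2u$ is singular only at $0$. The operator
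\[
F(r,x)=\lambda_2(r)-1+c\lambda_1(r)+\min\{C\lambda_1(r),\ b(x)-ca(x)\}
\]
is Lipschitz and uniformly elliptic. It equals $\tr r-1$ when $\lambda_1(r)=0$, and $F(\nabla^2u,x)=0$.

(c) Take $n=1$, $F=r-x^+$ and $u=(x^+)^3/6$. Here $\Gamma(p)=\{x>0,\ A\ge1/x\}$ is convex. \qed

\begin{remark}
Without uniform ellipticity, the assumption $u\in C^{1,1}_{\rm loc}$ cannot be omitted. The operator $\det r-1$ satisfies \eqref{cond-c}, \eqref{cond-l} and \eqref{cond-0}, and \eqref{cond-e} holds near its zero set. For $n\ge3$, Pogorelov's singular example is a convex viscosity solution which is not $C^2$.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{BG1} also asserts that the null space of $\nabla^2u$ is locally constant. As pointed out in \cite{SW1}, on the basis of an example in \cite{KL}, this requires a stronger hypothesis. Indeed, $u=|x|$ solves $\Delta u=(n-1)/u$ away from the origin, an equation covered by Corollary \ref{cor1}, and its null directions are radial. Conclusion (3) is what holds in general.
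\end{remark}

\end{document}
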